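\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[parfill]{parskip}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{co}[theo]{Corollary}
\newtheorem{re}[theo]{Remark}
\newtheorem{theol}{Theorem}
\renewcommand{\thetheol}{\Alph{theol}}

\newcommand{\vungoc}{V\~u Ng\d{o}c}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mbS}{\mathbb{S}}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcT}{\mathcal T}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\jm}{j_{\max}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator*{\res}{res}

\title{\textbf{The Taylor series invariant of coupled spin-oscillators to all orders}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Taylor series invariant classifies an integrable system near a simple focus-focus fibre. For the coupled spin-oscillator on $\mbS^2\times\R^2$, Pelayo \& \vungoc\ found its linear part and Alonso \& Dullin \& Hohloch found its terms up to degree five.

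\noindent We determine the whole series. We give an explicit formula for each coefficient, show that the coefficient of every odd power of the imaginary action, times any power of the angular momentum, is non-zero, and find its sign. We also obtain the exact domain of convergence and the asymptotics of the coefficients. After a rational change of variables, the series converges on the entire image of the momentum map. Finally, we prove that the twist vanishes only at zero energy.
\end{abstract}

\section{Introduction}

Near a regular torus, all integrable Hamiltonian systems of a given dimension have the same Lagrangian fibration. Near a singular fibre this is no longer so. \vungoc\ \cite{Vu} showed that a neighbourhood of a fibre with one focus-focus point is classified by a formal power series in two variables. This Taylor series invariant later became one of the five invariants in the classification of semitoric systems by Pelayo \& \vungoc\ \cite{PV1}.

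In concrete examples the series has been computed term by term. Dullin \cite{Du} obtained the first nonlinear terms for the spherical pendulum. For the coupled spin-oscillator, the linear terms are due to Pelayo \& \vungoc\ \cite{PV2}, and Alonso \& Dullin \& Hohloch \cite[Theorem A]{ADH1} reached degree five and proved a parity property. Expansions to finite order have since been found for the coupled angular momenta \cite{LP,ADH2}, for a family with two focus-focus points by Alonso \& Hohloch \& Palmer \cite{AHP}, and for the champagne bottle by Christov \cite{Ch}. Le Floch \& \vungoc\ \cite{LV} showed how to recover the series from the joint spectrum of a quantum system. In one degree of freedom, Papadopoulos \& Dullin \cite{PD} found all coefficients of the actions of the Euler top as series in the energy, and discussed the convergence of the corresponding invariant.

Our aim is to describe the invariant of the spin-oscillator completely. We are not aware of an earlier description of this kind for the focus-focus point of any of the systems above.

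\subsubsection*{Setting and conventions}

Fix $\lambda,\mu>0$ and give $M=\mbS^2\times\R^2$ the symplectic form $\lambda\,\omega_{\mbS^2}\oplus\mu\,\omega_{\R^2}$. In coordinates $(x,y,z)$ on the unit sphere and $(u,v)$ on the plane, the \emph{coupled spin-oscillator} has the momentum map $F=(L,H)$, where
\[
L=\mu\,\frac{u^2+v^2}{2}+\lambda(z-1),\qquad H=\frac{xu+yv}{2}.
\]
We write $(l,h)$ for the values of $F$. The focus-focus point lies over $(0,0)$, and $l>-2\lambda$ except at the elliptic-elliptic point. The invariant $S(l,j)$ is a series in $l$ and in the value $j$ of the non-periodic component of Eliasson's normal form. Its definition is recalled in section \ref{sec:def}.

The Pochhammer symbol is $(a)_n=a(a+1)\cdots(a+n-1)$, and $[s^nt^k]$ extracts the coefficient of $s^nt^k$. We call a power series \emph{non-negative} if all its coefficients are.

\subsubsection*{Main results}

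Define the hypergeometric series
\begin{align}
P(s,t)&:=\sum_{n,k\ge0}\frac{(\frac12)_n\,(n+\frac12)_k\,(n+\frac12)_{2n+k}}{(2n+1)\,n!\,k!\,(2n+k)!}\,s^nt^k,\label{P}\\
G(s,t)&:=\sum_{n,k\ge0}\frac{n!}{(\frac32)_n}\binom{n+k}{k}\binom{3n+k+1}{n}s^nt^k.\label{G}
\end{align}

\begin{theol}
The Taylor series invariant of the spin-oscillator is
\begin{equation}\label{main}
S(l,j)=j\log(32\lambda)-j\sum_{(n,k)\ne(0,0)}\gamma_{nk}\Big(\frac{j}{4\lambda}\Big)^{2n}\Big(\frac{-l}{2\lambda}\Big)^{k},
\end{equation}
where
\begin{equation}\label{gamma}
\gamma_{nk}=\frac1{2n+k}\,[s^nt^k]\,\frac{G(s,t)}{P(s,t)^{2n+2}}.
\end{equation}
Every $\gamma_{nk}$ is a strictly positive rational number.
\end{theol}

Theorem A combines Corollary \ref{signs} and Theorem \ref{formula}. The series begins
\begin{align*}
S={}&j\log(32\lambda)+\frac{jl}{4\lambda}-\frac{j(34j^2+39l^2)}{768\lambda^2}+\frac{jl(34j^2+23l^2)}{1536\lambda^3}\\
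&-\frac{j(10727j^4+30620j^2l^2+13505l^4)}{2621440\lambda^4}
+\frac{jl(32181j^4+48340j^2l^2+15171l^4)}{7864320\lambda^5}-\dots
\end{align*}
Up to degree five this agrees with \cite{ADH1}, apart from a term $\frac\pi2l$ that depends on conventions, cf.\ Remark \ref{conv}.

The function $j(l,h)$ extends to the whole image of the momentum map, and for $l>-2\lambda$ this image becomes the region $|j|\le\jm(l)$. With $R:=\sqrt{4\lambda^2+2\lambda l+l^2}$, we will see that
\begin{equation}\label{jmax}
\jm(l)=\frac{2(2\lambda+l)}{\pi}\artanh\sqrt{\frac{2R-2\lambda-2l}{3R}}+\frac{4\lambda}{\pi}\artanh\sqrt{\frac{2R-2\lambda+l}{3R}}.
\end{equation}
For example, $\jm(0)=\frac{4\lambda}\pi\log(2+\sqrt3)$.

\begin{theol}
For $j\ne0$, the series \eqref{main} converges absolutely if and only if
\[
|l|<2\lambda\quad\text{and}\quad|j|\le\jm(-|l|).
\]
Moreover, there are numbers $\sigma_{nk}>0$, independent of $\lambda$ and $\mu$, such that
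\begin{equation}\label{resum}
S(l,j)=j\log(32\lambda+8l)-j\sum_{(n,k)\ne(0,0)}\sigma_{nk}\Big(\frac{j}{4\lambda+l}\Big)^{2n}\Big(\frac{l}{4\lambda+l}\Big)^{2k}.
\end{equation}
This second series converges for all $l>-2\lambda$ and $|j|\le\jm(l)$. For $j>0$ its sum is the regularised action.
\end{theol}

Theorem B is proven in Theorems \ref{pos} and \ref{domain}. Formula \eqref{resum} also shows that $S$ is unchanged under $(\lambda,l)\mapsto(\lambda+\frac l2,-l)$.

\begin{theol}
Fix $l>-2\lambda$ and expand \eqref{resum} as $S=\sum_n S_n(l)\,j^{2n+1}$. Then
\[
S_n(l)\sim-\frac{\pi^2}{(n\log n)^2}\,\jm(l)^{-2n}\qquad(n\to\infty).
\]
\end{theol}

Theorem C is Theorem \ref{asym} below. Our last result, Theorem \ref{twist}, is the converse of \cite[Theorem B]{ADH1}, which says that the twist is zero when $H=0$.

\begin{theol}
The twist is non-zero on every regular torus with $h\neq0$, and its sign is opposite to that of $h$.
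\end{theol}

We use the reduction of \cite{ADH1} and Dullin's observation \cite{Du} that $j$ is an integral over the vanishing cycle. The new ingredient is Lemma \ref{key}: as a function of the branch points of the elliptic curve, this integral has an expansion whose correction terms all have the same sign. From there we argue with a non-negative fixed-point equation, as is customary in analytic combinatorics \cite{FS}. Related one-variable phenomena are the positivity of mirror maps, cf.\ Krattenthaler \& Rivoal \cite{KR}, and the factor $(n\log n)^{-2}$ for inverses of hypergeometric series, cf.\ Bousquet-M\'elou \& Elvey Price \cite{BE}.

\subsubsection*{Structure of the paper}

Section \ref{sec:def} fixes the definition of the invariant. Section \ref{sec:act} introduces the real and imaginary actions. We prove positivity in section \ref{sec:pos} and calculate the coefficients in section \ref{sec:coef}. Section \ref{sec:conv} treats convergence and asymptotics, and section \ref{sec:twist} the twist.

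\section{The Taylor series invariant}\label{sec:def}

We use the following form of the result of \vungoc\ \cite{Vu}, cf.\ \cite{ADH2,LV}. Eliasson's normal form provides a smooth function $j(l,h)$ near the origin with $j(0,0)=0$ and $\partial_hj>0$. On the part $h>0$ of a small disc, let $(l,\mcA/2\pi)$ be action variables with $\partial_h\mcA>0$. Then $\mcA$ has a limit $\mcA_0$ at the origin, and the \emph{regularised action}
\begin{equation}\label{defS}
S(l,j):=\mcA-\mcA_0+\Im(w\log w-w),\qquad w:=l+ij,
\end{equation}
extends smoothly to a neighbourhood of the origin. Its Taylor series is the \emph{Taylor series invariant}. We take the branch with $\log i=i\pi/2$.

\begin{re}\label{conv}
Another choice of action or of branch adds a multiple of $2\pi l$ to $S$. Working with $j+il$ instead of $l+ij$, as in \cite{ADH1}, shifts the coefficient of $l$ by $\pm\frac\pi2$, depending on orientations, cf.\ \cite[\S2.5]{LV}. This coefficient is $0$ in our normalisation and is listed as $\frac\pi2$ in \cite{ADH1}. No other coefficient is affected.
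\end{re}

The shape of \eqref{defS} is enough to recognise both $j$ and $S$.

\begin{lemm}\label{recog}
Let $\tilde\jmath(l,h)$ and $\tilde S$ be smooth near the origin, with $\tilde\jmath(0,0)=0$ and $\partial_h\tilde\jmath>0$. Suppose that \eqref{defS} holds for $h>0$ with $\tilde\jmath,\tilde S$ in place of $j,S$. Then $\tilde\jmath$ and $\tilde S$ have the same Taylor series as $j$ and $S$.
\end{lemm}

\begin{proof}
Along a ray $(\varepsilon l,\varepsilon h)$ with $h>0$, the function $\log w-\log\varepsilon$ is smooth at $\varepsilon=0$. Hence $\mcA+j\log\varepsilon$ is smooth there, and so is $\mcA+\tilde\jmath\log\varepsilon$. Thus $(j-\tilde\jmath)\log\varepsilon$ is smooth, which forces $j-\tilde\jmath$ to be flat along the ray. The two singular terms in \eqref{defS} then differ by a flat function of $\varepsilon$, and so do the two regular terms. Since the rays fill an open set, the Taylor series agree.
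\end{proof}

\section{Local coordinates, periods, and actions}\label{sec:act}

\subsection{The reduced system}

Put
\[
N:=2\lambda+\frac l2,\qquad d:=\frac l2,\qquad \eta:=\lambda\sqrt{2\mu}\,h.
\]
The conditions $\lambda>0$ and $l>-2\lambda$ amount to $|d|<N$, and we treat $N$ and $d$ as independent parameters. The reduced space at $L=l$ has the canonical coordinates $p=\lambda(1-z)+d\in[|d|,N]$ and $q=\arg(u+iv)-\arg(x+iy)$, cf.\ \cite[\S3.1]{ADH1}. The level $H=h$ is
\[
\sqrt{f(p)}\,\cos q=\eta,\qquad f(p):=(p^2-d^2)(N-p).
\]
Let $\eta_+$ be the maximum of $\sqrt f$ on $[|d|,N]$. For $0<\eta<\eta_+$ we have
\[
C(p):=\eta^2-f(p)=(p-\zeta_1)(p-\zeta_2)(p-\zeta_3),\qquad \zeta_1<-|d|\le|d|<\zeta_2<\zeta_3<N.
\]
Write $\zeta_1=c-r$ and $\zeta_2=c+r$. Then $\zeta_3=N-2c$, and we set
\[
\kappa:=\zeta_3-c=N-3c,\qquad\beta:=N-c.
\]
The coefficient of $p$ in $C$ and the value $C(N)$ give
\begin{equation}\label{rel}
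r^2-d^2=c\,(2N-3c),\qquad \eta^2=2c\,(\beta^2-r^2).
\end{equation}
We will use the dimensionless variables
\[
U:=\frac{r^2}{N^2},\qquad Y:=\frac{d^2}{N^2},\qquad V:=U-Y,\qquad \rho:=\frac{r^2}{\kappa^2}=\frac{U}{1-3V}.
\]
At fixed $N$ and $d$, differentiating $\eta^2=f(\zeta_3)$ and using $N^2\dee V=2\kappa\,\dee c$ gives
\begin{equation}\label{etaV}
\frac{\partial\eta}{\partial V}=\frac{N^2\kappa\,(1-\rho)}{2\eta}>0.
\end{equation}
At $\eta=0$ we have $c=0$, and at $\eta=\eta_+$ we have $\rho=1$. So $V$ increases from $0$ to $V_+:=(1-Y)/4$, and the range $0\le\eta<\eta_+$ corresponds to the triangle
\[
\Delta:=\{(V,Y):V\ge0,\ Y\ge0,\ 4V+Y<1\}.
\]
The root $\zeta_3$ is simple throughout this range. Hence $c,\kappa,U,V,\rho$ are analytic in $(\eta^2,d^2,N)$, also where $\eta=0$ or $d=0$.

\subsection{The two action integrals}

For $h>0$, the set $\{H\ge h\}$ in the reduced space is a smooth disc. We take $\mcA$ to be $4\pi\lambda$ minus its area:
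\begin{equation}\label{A}
\mcA=2\pi(N-d)-2\int_{\zeta_2}^{\zeta_3}\arccos\frac{\eta}{\sqrt{f}}\,\dee p.
\end{equation}
As $\eta\downarrow0$ this tends to $2\pi\lambda+\pi(|d|-d)$, so $\mcA_0=2\pi\lambda=\pi(N-d)$. The \emph{imaginary action} is
\[
J:=\int_0^\eta\Omega\,\dee\eta,\qquad \Omega:=\frac1\pi\int_{\zeta_1}^{\zeta_2}\frac{\dee p}{\sqrt{C}}.
\]
It is odd in $\eta$. For small $\eta$ and $d$ we also have
\begin{equation}\label{Jcont}
J=\frac1{2\pi i}\oint_{|p|=N/2}\arcsin\frac{\eta}{\sqrt f}\,\dee p,\qquad \sqrt f=p\sqrt{1-d^2/p^2}\sqrt{N-p},
\end{equation}
as one sees by differentiating in $\eta$ and shrinking the contour to $[\zeta_1,\zeta_2]$.

From now on we \emph{define} $j:=2J$, and we define $S$ by \eqref{defS} for all $0<\eta\le\eta_+$. Theorem \ref{pos} will justify this notation. Let $\jm(l)$ be the value of $j$ at $\eta_+$, and put $X:=J^2/N^2$. Then
\[
X=\Big(\frac{j}{4\lambda+l}\Big)^2,\qquad Y=\Big(\frac{l}{4\lambda+l}\Big)^2.
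\]
By scaling, $X$ depends only on $(V,Y)$. By \eqref{etaV}, $\partial X/\partial V>0$ for $0<V<V_+$.

Both periods can be expressed through $\Phi:={}_2F_1(\frac14,\frac34;1;\cdot)$, which satisfies
\begin{equation}\label{Phi}
\Phi(\rho)=\frac1\pi\int_0^\pi\frac{\dee\theta}{\sqrt{1-\sqrt\rho\cos\theta}}.
\end{equation}
Define $\Lambda$ on $(0,1)$ by
\begin{equation}\label{Lam}
\pi\sqrt2\,\frac{\Phi(1-\rho)}{\Phi(\rho)}=\log\frac{64}\rho-\Lambda(\rho).
\end{equation}
By the connection formula \cite[15.8.10]{DLMF}, $\Lambda$ is analytic at $0$ and $\Lambda(0)=0$. Both $\Phi(\rho)$ and $\Phi(1-\rho)$ solve $(\rho(1-\rho)g')'=\frac3{16}g$, so their Wronskian is a multiple of $1/(\rho(1-\rho))$. Therefore
\begin{equation}\label{Wr}
1+\rho\Lambda'(\rho)=\frac1{(1-\rho)\Phi(\rho)^2}.
\end{equation}

\begin{lemm}\label{periods}
For $0<\eta<\eta_+$ we have $\Omega=\kappa^{-1/2}\Phi(\rho)$ and
\begin{equation}\label{Aj}
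\frac{\partial\mcA}{\partial j}=\frac\pi{\sqrt2}\,\frac{\Phi(1-\rho)}{\Phi(\rho)}.
\end{equation}
Moreover, $S\to0$ as $j\downarrow0$, and $\partial_jS=\log(16N)-T$, where
\begin{equation}\label{T}
2T=\log\frac U{X+Y}-\log(1-3V)+\Lambda(\rho).
\end{equation}
\end{lemm}

\begin{proof}
The substitution $p=c+r\cos\theta$ gives the formula for $\Omega$. With $p=c+\kappa t$ we get
\[
\frac{\partial\mcA}{\partial\eta}=2\int_{\zeta_2}^{\zeta_3}\frac{\dee p}{\sqrt{|C|}}=\frac2{\sqrt\kappa}\int_{\sqrt\rho}^1\frac{\dee t}{\sqrt{(t^2-\rho)(1-t)}}.
\]
Put $t^2=1-e^2$ with $e=\sqrt{1-\rho}\cos\theta$ and $0\le\theta\le\frac\pi2$. The last integrand becomes
\[
\frac{\sqrt{1+t}}{t}\,\dee\theta=\frac1{\sqrt2}\Big(\frac1{\sqrt{1-e}}+\frac1{\sqrt{1+e}}\Big)\dee\theta.
\]
By \eqref{Phi}, $\partial_\eta\mcA=\pi\sqrt2\,\kappa^{-1/2}\Phi(1-\rho)$. Dividing by $\partial_\eta j=2\Omega$ gives \eqref{Aj}.

As $j\downarrow0$, the term $\Im(w\log w-w)$ tends to $\pi(d-|d|)$, which cancels the limit of $\mcA-\mcA_0$. Finally $\partial_jS=\partial_j\mcA+\log|w|$ and $|w|^2=4N^2(X+Y)$, so \eqref{T} follows from \eqref{Lam}.
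\end{proof}

\section{Positivity of the Taylor series invariant}\label{sec:pos}

We will show that each term on the right of \eqref{T} is a non-negative series in $(X,Y)$. The first step is to expand $J$ in terms of the branch points.

\begin{lemm}\label{key}
There is a non-negative series $\varphi(V,U)$ with $\varphi(0,0)=\frac5{16}$ which, for all $(V,Y)\in\Delta$ and $U=V+Y$, converges and satisfies
\begin{equation}\label{keyeq}
J=N\sqrt V\,\big(1-U\varphi(V,U)\big).
\end{equation}
\end{lemm}

\begin{proof}
We first work near $V=Y=0$. The quotient $J/\eta$ is analytic in $(\eta^2,d^2)$ and equals $N^{-1/2}$ at the origin. Together with \eqref{rel}, this shows that $J=N\sqrt V\,Z(V,U)$, where $Z$ is analytic and $Z(0,0)=1$.

Let a dot denote the derivative with respect to $N$ at fixed $r$ and $d$. Since $N\sqrt V=\sqrt{r^2-d^2}$ is then constant,
\begin{equation}\label{euler}
\dot J=-2\sqrt V\,(V\partial_V+U\partial_U)Z.
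\end{equation}
We compute $\dot J$ in a second way. From \eqref{rel} we get $\dot c=-c/\kappa$ and $\dot\beta=(\kappa+\beta)/(2\kappa)$, hence
\[
\frac{2\dot\eta}\eta=-\frac1\kappa+\frac{\beta(\kappa+\beta)}{\kappa(\beta^2-r^2)}=\frac{\beta+r^2/\kappa}{\beta^2-r^2}.
\]
Let $t=r\cos\theta$, and let $\langle\cdot\rangle$ be the mean over $\theta\in[0,\pi]$. By \eqref{Jcont},
\begin{equation}\label{JN}
\frac{\partial J}{\partial N}\Big|_{\eta,d}=-\frac\eta{2\pi}\int_{\zeta_1}^{\zeta_2}\frac{\dee p}{(N-p)\sqrt C}=-\frac\eta2\Big\langle\frac1{(\beta-t)\sqrt{\kappa-t}}\Big\rangle.
\end{equation}
We add $\Omega\dot\eta$, where $\Omega=\langle(\kappa-t)^{-1/2}\rangle$, and use
\[
\beta-\frac{\beta^2-r^2}{\beta-t}=-t+\frac{r^2-t^2}{\beta-t}.
\]
Setting $N=1$ and eliminating $\eta$ by \eqref{rel}, we obtain
\begin{equation}\label{Jdot}
\dot J=\frac{\sqrt V}{\sqrt{4-6c}\,\sqrt{\beta^2-U}}\left(\Big\langle\frac{U/\kappa-t}{\sqrt{\kappa-t}}\Big\rangle+\Big\langle\frac{U-t^2}{(\beta-t)\sqrt{\kappa-t}}\Big\rangle\right).
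\end{equation}

The sequence $a_k:=(\frac12)_k/k!$ is decreasing. We have $(\kappa-t)^{-1/2}=\sum_k a_kt^k\kappa^{-k-1/2}$ and $\langle t^{2k}\rangle=a_kU^k$, while odd powers of $t$ have mean zero. So the first mean in \eqref{Jdot} equals
\[
\sum_{k\ge0}(a_{2k}a_k-a_{2k+1}a_{k+1})\,U^{k+1}\kappa^{-2k-3/2},
\]
and all these coefficients are positive. In the second mean, expand the reciprocal of the denominator in powers of $t$ and use $\langle(U-t^2)t^{2k}\rangle=(a_k-a_{k+1})U^{k+1}$. The result is $U\kappa^{-1/2}$ times a non-negative series in $U$, $\kappa^{-1}$ and $\beta^{-1}$.

Negative powers of $\kappa=1-3c$, of $\beta=1-c$ and of $4-6c$ are non-negative series in $c$. The factor $(\beta^2-U)^{-1/2}$ is a non-negative series in $U$ and $\beta^{-1}$. Finally $c=(1-\sqrt{1-3V})/3$ is a non-negative series in $V$. Hence
\[
\dot J=\sqrt V\,U\sum_{i,k\ge0}Q_{ik}V^iU^k,\qquad Q_{ik}\ge0,\qquad Q_{00}=\tfrac12\big(\tfrac34+\tfrac12\big)=\tfrac58.
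\]
All these expansions converge on $\Delta$, because there $3V<1$ and $U<\kappa^2\le\beta^2$. Comparing with \eqref{euler} gives $Z=1-U\varphi$ with
\[
\varphi=\sum_{i,k\ge0}\frac{Q_{ik}}{2(i+k+1)}V^iU^k,
\]
which also converges on $\Delta$. This proves \eqref{keyeq} near the origin. It extends to the interior of $\Delta$ by analyticity, and to $\Delta$ by continuity.
\end{proof}

Define the non-negative series $\Psi(V,U)$ by
\[
1+U\Psi=(1-U\varphi)^{-2}.
\]

\begin{co}\label{Psi}
The series $\Psi$ converges on $\Delta$. The Taylor series of $\Lambda$ converges to $\Lambda$ on $[0,1)$, and all its coefficients of positive degree are strictly positive.
\end{co}

\begin{proof}
For $V>0$ we have $1-U\varphi>0$ by \eqref{keyeq}. Letting $V\downarrow0$ in \eqref{keyeq}, and using \eqref{rel} and Lemma \ref{periods}, we find
\[
1-U\varphi(0,U)=\sqrt{1-U}\,\Phi(U)>0\qquad(0\le U<1).
\]
So $U\varphi<1$ on $\Delta$, and $\Psi$ converges there. By \eqref{Wr}, the last identity also gives $\Lambda'(\rho)=\Psi(0,\rho)$. Every coefficient of $\Psi(0,\rho)$ is positive because $\varphi(0,0)>0$.
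\end{proof}

\begin{theo}\label{pos}
There are numbers $\sigma_{nk}>0$ such that the series \eqref{resum} converges to $S$ for all $l>-2\lambda$ and $0<j\le\jm(l)$. Its Taylor expansion at the origin is the Taylor series invariant.
\end{theo}

\begin{proof}
Squaring \eqref{keyeq} gives
\begin{equation}\label{fix}
V=X\,\Theta(V,Y),\qquad\Theta(V,Y):=1+(V+Y)\Psi(V,V+Y).
\end{equation}
Adding $Y$ to both sides, we get $U=X+Y+XU\Psi$, that is,
\begin{equation}\label{renew}
X+Y=U(1-X\Psi).
\end{equation}
In particular $X\Psi<1$ on $\Delta$, and \eqref{T} becomes
\begin{equation}\label{T2}
2T=-\log\big(1-X\Psi(V,V+Y)\big)-\log(1-3V)+\Lambda\Big(\frac{V+Y}{1-3V}\Big).
\end{equation}

Define series in $(X,Y)$ by $V_0=0$ and $V_{m+1}=X\Theta(V_m,Y)$. They are non-negative and increase coefficientwise to the formal solution $\hat V(X,Y)=X+\dots$ of \eqref{fix}. Take $(V,Y)\in\Delta$ and let $X$ be the corresponding value. By induction $V_m(X,Y)\le V$ for all $m$. So $\hat V(X,Y)$ converges to a solution of \eqref{fix} in $[0,V]$. Since $X=V/\Theta(V,Y)$ is strictly increasing in $V$, this solution is $V$ itself.

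Now substitute $\hat V$ into \eqref{T2}. All series involved are non-negative, and $X\Psi$, $3V$ and $\rho$ are less than $1$. Hence $T=\sum T_{nk}X^nY^k$ with $T_{00}=0$ and $T_{nk}\ge0$, and this series converges whenever $0\le j<\jm(l)$. Coefficientwise, $2T$ is at least $\Lambda(X+Y)$. By Corollary \ref{Psi}, $T_{nk}>0$ for all $(n,k)\ne(0,0)$.

We integrate $\partial_jS=\log(16N)-T$ from $j=0$. Since $16N=32\lambda+8l$, this gives \eqref{resum} with $\sigma_{nk}=T_{nk}/(2n+1)$. The period $\Omega$ grows only logarithmically as $\eta\uparrow\eta_+$, so $\jm$ is finite, and $S$ is continuous up to $\jm$. By monotone convergence, \eqref{resum} also holds at $j=\jm$.

In particular, $S$ extends analytically to a neighbourhood of the origin. The function $2J$ is analytic there, vanishes at the origin and has positive $h$-derivative. The last claim therefore follows from Lemma \ref{recog}.
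\end{proof}

\begin{co}\label{signs}
The Taylor series invariant has the form \eqref{main}, with numbers $\gamma_{nk}>0$ that are independent of $\lambda$ and $\mu$.
\end{co}

\begin{proof}
Put $s=(j/4\lambda)^2$ and $t=-l/2\lambda$. Then \eqref{resum} takes the form \eqref{main} with
\begin{equation}\label{gs}
\sum\gamma_{nk}s^nt^k=-\log\Big(1-\frac t2\Big)+\sum\sigma_{nk}\frac{s^n\,(t/2)^{2k}}{(1-t/2)^{2n+2k}}.
\end{equation}
Every term on the right is a non-negative series. The logarithm contains each $t^k$ with $k\ge1$. For $n\ge1$, the term with $\sigma_{n0}$ contains each $s^nt^k$ with $k\ge0$.
\end{proof}

\section{Calculation of the coefficients}\label{sec:coef}

Differentiating \eqref{defS} with respect to $\lambda$ at fixed $(l,j)$ removes the logarithm. What remains is a combination of complete integrals of the third kind. We evaluate it by the classical interchange of argument and parameter.

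\begin{lemm}\label{recip}
Near the focus-focus value, and for $h>0$,
\[
\frac{\partial S}{\partial N}\Big|_{l,j}=\frac\Gamma\Omega,\qquad\text{where}\quad\Gamma:=\int_{\zeta_3}^N\frac{\dee p}{\sqrt C}.
\]
\end{lemm}

\begin{proof}
For $i=1,2$ and $a>\zeta_3$, let
\[
K_i:=\int_{\zeta_i}^{\zeta_{i+1}}\frac{\dee p}{\sqrt{|C|}},\qquad
M_i:=\int_{\zeta_i}^{\zeta_{i+1}}\frac{p\,\dee p}{\sqrt{|C|}},\qquad
\Pi_i(a):=\int_{\zeta_i}^{\zeta_{i+1}}\frac{\sqrt{C(a)}\,\dee p}{(a-p)\sqrt{|C|}},
\]
and put $D:=K_1\Pi_2-K_2\Pi_1$. Every monic cubic satisfies
\[
\frac\partial{\partial a}\frac{\sqrt{C(a)}}{(a-p)\sqrt{C(p)}}-\frac\partial{\partial p}\frac{\sqrt{C(p)}}{(p-a)\sqrt{C(a)}}=\frac{a-p}{2\sqrt{C(a)}\sqrt{C(p)}}.
\]
Integrating in $p$ gives $\Pi_i'(a)=(aK_i-M_i)/(2\sqrt{C(a)})$. So $D'$ is a constant multiple of $C^{-1/2}$.

As $a\downarrow\zeta_3$ we have $\Pi_1\to0$ and $\Pi_2\to\pi$, hence $D\to\pi K_1$. As $a\to\infty$ we have $\Pi_i=\sqrt{C(a)}\,(K_i/a+O(a^{-2}))$, hence $D\to0$. The substitution $p\mapsto\zeta_2+(\zeta_2-\zeta_1)(\zeta_2-\zeta_3)/(p-\zeta_2)$ shows that $\int_{\zeta_3}^\infty C^{-1/2}\dee p=K_1$. It follows that $D'=-\pi C^{-1/2}$ and
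\[
D(N)=\pi(K_1-\Gamma).
\]

Since $C(N)=\eta^2$, formulas \eqref{A} and \eqref{JN} give, in the variables $(N,d,\eta)$,
\[
\partial_N(\mcA-\mcA_0)=\pi-\Pi_2(N),\quad\partial_\eta\mcA=2K_2,\quad\partial_NJ=-\frac{\Pi_1(N)}{2\pi},\quad\partial_\eta J=\Omega=\frac{K_1}\pi.
\]
At fixed $(l,j)$ the last term of \eqref{defS} is constant. Therefore
\[
\frac{\partial S}{\partial N}\Big|_{l,j}=\pi-\Pi_2(N)+\frac{K_2}{K_1}\Pi_1(N)=\pi-\frac{D(N)}{K_1}=\frac\Gamma\Omega.\qedhere
\]
\end{proof}

\begin{theo}\label{formula}
The coefficients $\gamma_{nk}$ are given by \eqref{gamma}. In particular they are rational.
\end{theo}

\begin{proof}
We evaluate Lemma \ref{recip} at $\lambda=\frac12$, where $j/4\lambda=J$ and $t:=-l/2\lambda=-l$. After replacing $p$ by $p+d$, the cubic is $f=p(p-t)(1-p)$.

Expand the arcsine in \eqref{Jcont}. The coefficient of $\eta^{2n+1}$ is $\frac{(1/2)_n}{(2n+1)\,n!}$ times
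\[
\frac1{2\pi i}\oint\frac{\dee p}{p^{2n+1}(1-t/p)^{n+1/2}(1-p)^{n+1/2}}=\sum_{k\ge0}\frac{(n+\frac12)_k}{k!}\,\frac{(n+\frac12)_{2n+k}}{(2n+k)!}\,t^k.
\]
Thus $J=\eta P(\eta^2,t)$.

In $\Gamma$, put $b=1-p$, so that $f=b(1-b)(1-t-b)$, and use $f\in[0,\eta^2]$ as the variable of integration. Lagrange inversion gives
\[
\frac{\dee b}{\dee f}=\sum_{n\ge0}f^n\,[b^n]\big((1-b)(1-t-b)\big)^{-n-1}=\sum_{n,k\ge0}\binom{n+k}k\binom{3n+k+1}nf^nt^k.
\]
Since $\int_0^{\eta^2}f^n(\eta^2-f)^{-1/2}\dee f=2\,n!\,\eta^{2n+1}/(\frac32)_n$, we get $\Gamma=2\eta\,G(\eta^2,t)$.

At fixed $(l,j)$ we have $\partial_N=\frac12\partial_\lambda$. So \eqref{main} and Lemma \ref{recip} give
\[
\frac\Gamma\Omega=2J\Big(1+\sum(2n+k)\gamma_{nk}J^{2n}t^k\Big).
\]
At fixed $t$ we have $\dee J=\Omega\,\dee\eta$. Hence, for $(n,k)\neq(0,0)$,
\[
(2n+k)\gamma_{nk}=[t^k]\res_{J=0}\frac{\Gamma\,\dee J}{2\,\Omega\,J^{2n+2}}=[t^k]\res_{\eta=0}\frac{G(\eta^2,t)\,\dee\eta}{\eta^{2n+1}P(\eta^2,t)^{2n+2}},
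\]
which is \eqref{gamma}. The series $P$ and $G$ have rational coefficients and $P(0,0)=1$, so $\gamma_{nk}$ is rational.
\end{proof}

\begin{re}
The $\sigma_{nk}$ follow from the $\gamma_{nk}$ by \eqref{gs}. The first ones are given by
\[
\sum\sigma_{nk}X^nY^k=\frac{34X+15Y}{48}+\frac{10727X^2+8860XY+1345Y^2}{10240}+\dots
\]
\end{re}

\section{Convergence and asymptotics}\label{sec:conv}

\begin{lemm}
The function $\jm$ is given by \eqref{jmax}, and $\jm(l)\to0$ as $l\downarrow-2\lambda$.
\end{lemm}

\begin{proof}
Let $\eta=\eta_+$. Since $R^2=N^2+3d^2$, the roots are $\zeta_1=(N-2R)/3$ and $\zeta_2=\zeta_3=(N+R)/3$. Exchanging the two integrations in the definition of $J$ gives
\[
\jm=\frac1\pi\int_{\zeta_1}^{\zeta_2}\log\left|\frac{\eta+\sqrt C}{\eta-\sqrt C}\right|\dee p.
\]
Put $p=\zeta_1+s^2$ and $s_0=\sqrt R$, so that $\sqrt C=s(s_0^2-s^2)$. Let $s_1,s_2,s_3>0$ correspond to $p=-d,d,N$. Then $s_1,s_2<s_0<s_3$. The product of the cubics $\eta\pm s(s_0^2-s^2)$ is $f$, and $s(s_0^2-s^2)$ is positive at $s_1$, $s_2$ and $-s_3$. Therefore
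\[
\eta-s(s_0^2-s^2)=(s-s_1)(s-s_2)(s+s_3),
\]
and in particular $s_3=s_1+s_2$.

With $\ell_i(s):=\log|(s+s_i)/(s-s_i)|$, the integrand is thus $\ell_1+\ell_2-\ell_3$. It vanishes at $s_0$, so $\ell_3(s_0)=\ell_1(s_0)+\ell_2(s_0)$. A primitive of $2s\,\ell_i(s)$ is $(s^2-s_i^2)\ell_i(s)+2s_is$. Hence
\[
\pi\jm=(s_3^2-s_1^2)\,\ell_1(s_0)+(s_3^2-s_2^2)\,\ell_2(s_0)=2(N+d)\artanh\frac{s_1}{s_0}+2(N-d)\artanh\frac{s_2}{s_0},
\]
which is \eqref{jmax}. Finally, Lemma \ref{key} gives $\jm\le2N\sqrt{V_+}=\sqrt{2\lambda(2\lambda+l)}$.
\end{proof}

We will use the following case of the transfer theorem, cf.\ Flajolet \& Sedgewick \cite[Theorems VI.2--VI.5]{FS}. Let $g$ be analytic in a disc of radius greater than $1$, slit along $[1,\infty)$. If $g(\chi)\sim(1-\chi)^{-1}\log^{-2}\frac1{1-\chi}$ as $\chi\to1$ in this domain, then $[\chi^n]g\sim\log^{-2}n$.

\begin{theo}\label{asym}
For each $l>-2\lambda$ we have $S_n(l)\sim-\pi^2(n\log n)^{-2}\jm(l)^{-2n}$.
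\end{theo}

\begin{proof}
Fix $l$, hence $Y$, and let $X_+$ be the value of $X$ at $\jm$. We first show that $X_+$ is the only singularity of $T$ on the circle $|X|=X_+$.

The non-negative series $\hat V$ converges at $X_+$ to $V_+$, and its coefficients of $X$ and $X^2$ are positive. So $V':=|\hat V(X)|<V_+$ at every other point $X$ of the circle. For real $0<V<V_+$, the inequality $\partial X/\partial V>0$ and \eqref{fix} give $X\,\partial_V\Theta<1$, and we also know that $X\Psi<1$. Both $\partial_V\Theta$ and $\Psi(V,V+Y)$ are strictly increasing in $V$. Letting $V\uparrow V_+$, we obtain
\[
X_+\,\partial_V\Theta(V',Y)<1,\qquad X_+\Psi(V',V'+Y)<1.
\]
By the first inequality, the implicit function theorem applies to \eqref{fix} and continues $\hat V$ across $X$. By the second, together with $|3\hat V|<1$ and $|\rho|<1$, formula \eqref{T2} then continues $T$ across $X$.

Near $X_+$ we use the parameter $\xi:=1-\rho=e^{-\tau}$. The function $V=(\rho-Y)/(1+3\rho)$ is analytic at $\xi=0$ with non-zero derivative. The functions $\kappa$ and $\eta$ are analytic and positive there. By \eqref{etaV} and Lemma \ref{periods}, $\dee j/\dee\xi$ is $-\xi\,\Phi(1-\xi)$ times an analytic function that is positive at $0$. Using \eqref{Lam} at $\xi$ and integrating, we find
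\[
\varepsilon:=\jm-j=\xi^2\big(g_1(\xi)\,\tau+g_2(\xi)\big),
\]
with $g_1,g_2$ analytic at $0$ and $g_1(0)>0$.

On the half-strip $\Re\tau>\tau_0$, $|\Im\tau|<\pi$, the map $\tau\mapsto\log(1/\varepsilon)=2\tau-\log(g_1\tau+g_2)$ has derivative $2+O(1/\tau)$. For large $\tau_0$ it is therefore injective. It sends the horizontal sides close to the lines $\Im=\pm2\pi$, so its image contains all points with imaginary part in $(-\pi,\pi)$ and large real part. Thus $\tau$ is an analytic function of $\varepsilon$ in a small disc slit along the negative axis. As $\varepsilon\to0$ there,
\[
\tau\sim\tfrac12\log(1/\varepsilon),\qquad\frac{\dee\tau}{\dee\varepsilon}\sim-\frac1{2\varepsilon}.
\]
By \eqref{Aj} and \eqref{Lam}, $\partial_j\mcA=\pi^2/(\tau+\log64-\Lambda(\xi))$. Since $S-\mcA$ is analytic at $\jm$,
\[
\partial_j^2S\sim-\frac{2\pi^2}{\varepsilon\log^2(1/\varepsilon)}.
\]
Put $\chi=X/X_+=(j/\jm)^2$, so that $1-\chi\sim2\varepsilon/\jm$. Then
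\[
\sum_n2n(2n+1)\,S_n(l)\,\jm^{2n}\,\chi^n=j\,\partial_j^2S\sim-\frac{4\pi^2}{(1-\chi)\log^2\frac1{1-\chi}}.
\]
This function equals $-2X\partial_XT$, so it is analytic in a slit disc of radius greater than $1$. The transfer theorem gives the result.
\end{proof}

\begin{theo}\label{domain}
For $j\ne0$, the series \eqref{main} converges absolutely exactly when $|l|<2\lambda$ and $|j|\le\jm(-|l|)$.
\end{theo}

\begin{proof}
Since all $\gamma_{nk}$ are positive, absolute convergence at $(l,j)$ is the same as convergence at $(-|l|,|j|)$.

Suppose that $|l|<2\lambda$. Then $t=|l|/2\lambda\in[0,1)$, and the two sides of \eqref{gs} are rearrangements of the same non-negative terms. So \eqref{main} converges at $(-|l|,|j|)$ if and only if \eqref{resum} does. This is the case for $|j|\le\jm(-|l|)$ by Theorem \ref{pos}, and it fails for larger $|j|$ by Theorem \ref{asym}.

Absolute convergence at a point with $|l|\ge2\lambda$ would imply it at $(l',j)$ for all $-2\lambda<l'\le0$. Then $|j|\le\jm(l')$ for all such $l'$, which forces $j=0$.
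\end{proof}

\section{Non-vanishing twist}\label{sec:twist}

As in \cite{ADH1}, the rotation number is $W=-\frac1{2\pi}\partial_l\mcA$ and the \emph{twist} is $\mcT=\partial_lW$, with both derivatives taken at fixed $h$ and $\lambda$. The twist does not depend on the choice of $\mcA$, so it is defined on every regular torus.

\begin{theo}\label{twist}
On every regular torus with $h\ne0$ we have $h\,\mcT<0$.
\end{theo}

\begin{proof}
The symplectic map $(u,v)\mapsto(-u,-v)$ preserves $L$ and reverses $H$. Hence $-\mcA(l,-h)$ is an admissible action for $h<0$, and $\mcT$ is odd in $h$. So we may take $h>0$ and, by scaling, $\lambda=1$.

In terms of the height $z$ on the sphere, $f=(1-z^2)(l+1-z)$. The roots of $f-\eta^2$ satisfy $-1<z_1<z_2<1<z_3$. From \eqref{A},
\[
2\pi W=\eta\int_{z_1}^{z_2}\frac{\dee z}{(l+1-z)\sqrt{f-\eta^2}}.
\]
Write this as half the integral over a thin loop around $[z_1,z_2]$, and differentiate in $l$ keeping $l+1-z$ fixed. This derivative of $f$ is $-2z(l+1-z)$, so
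\[
2\pi\mcT=\frac\eta2\oint\frac{z\,\dee z}{(f-\eta^2)^{3/2}}.
\]
Let $z_{1,2}=c_0\mp r_0$, $z=c_0+t$ and $\kappa_0=z_3-c_0>r_0$. Then $f-\eta^2=(r_0^2-t^2)(\kappa_0-t)$. Put
\[
g(t):=\frac{c_0+t}{(\kappa_0-t)^{3/2}}=\frac{z_3}{(\kappa_0-t)^{3/2}}-\frac1{(\kappa_0-t)^{1/2}}=\sum_{m\ge0}\frac{(\frac12)_m}{m!}\,\frac{2mz_3+c_0}{\kappa_0^{m+3/2}}\,t^m.
\]
The function $(r_0^2-t^2)^{-3/2}$ is the derivative of $t\,r_0^{-2}(r_0^2-t^2)^{-1/2}$. Integrating by parts on the loop and then shrinking it gives
\[
2\pi\mcT=-\frac\eta{r_0^2}\int_{-r_0}^{r_0}\frac{t\,g'(t)}{\sqrt{r_0^2-t^2}}\,\dee t.
\]
Since $z_3>1$ and $c_0>-1$, the coefficient of $t^m$ in $g$ is positive for every $m\ge1$. Odd powers of $t$ integrate to zero and even powers to a positive number. Hence $\mcT<0$.
\end{proof}

\end{document}
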